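\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\End}{\mathrm{End}}

\title{On the Wedderburn--Artin theorem for rings with NIP or NTP$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that every associative ring with NIP is semilocal: modulo its Jacobson radical, it is a finite product of matrix rings over division rings.
We prove the same under NTP$_2$ and under $k$-dependence, and it suffices to impose these assumptions on the divisibility relation.
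Moreover, we get that unital NIP rings of positive characteristic or of finite dp-rank are semiperfect, and that their finitely presented modules satisfy the Krull--Schmidt theorem.
\end{abstract}

\section{Introduction}

Recall that a ring $R$ with Jacobson radical $J(R)$ is called semilocal if $R/J(R)$ is semisimple Artinian, that is, a finite (possibly empty) product of full matrix rings over division rings. One of the first applications of stability to algebra was the following form of the Wedderburn--Artin theorem (see \cite{Fe,CR,BR}).

\begin{fact}\label{stable}
If $R$ is a stable ring, then $R$ is semilocal and $J(R)$ is nilpotent.
\end{fact}

This is a consequence of the descending chain condition on uniformly definable one-sided ideals, so it remains true in the absence of the strict order property. That chain condition is lost under NIP. For instance, the ring of $p$-adic integers has NIP, it has an infinite descending chain of principal ideals, and its radical is not nilpotent. Thus, only the first conclusion of Fact \ref{stable} has a chance to survive.

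It is known to survive in two situations. The first is the commutative one. Simon observed that a commutative, unital NIP ring has only finitely many maximal ideals (see \cite{dH,Jo1}), and Johnson \cite[Conjecture 1.2]{Jo2} proposed the following stronger statement.

\begin{conjecture}\label{johnson}
Each commutative, unital ring with NIP is a finite product of henselian local rings.
\end{conjecture}

He proved it for $\mathbb{F}_p$-algebras \cite{Jo1} and for rings of finite dp-rank \cite{Jo2}.

The second situation is the $\omega$-categorical one. Krupi\'nski \cite{Kr} showed that $R/J(R)$ is finite for every $\omega$-categorical ring $R$ with NIP, by finding long irredundant intersections of uniformly definable ideals. Dobrowolski and Wagner \cite{DW} extended this result to NTP$_2$. In \cite{Kr}, $\omega$-categoricity makes the principal two-sided ideals uniformly definable, and it provides a subdirect decomposition of $R/J(R)$ into finite rings. Neither is available for a general ring. Other work on noncommutative NIP rings deals with division rings \cite{Mi} and with nilrings \cite{dDT}.

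This leaves the following questions, which are the noncommutative counterparts of Simon's observation and of Conjecture \ref{johnson}. We know of no earlier answer to the first one, even for simple rings with identity.

\begin{question}\label{q semilocal}
Is each ring with NIP semilocal? What about rings with NTP$_2$?
\end{question}

\begin{question}\label{q semiperfect}
Is each unital ring with NIP semiperfect?
\end{question}

In this paper, we give a positive answer to both parts of Question \ref{q semilocal}, for all associative rings, with or without identity. In fact, Theorem \ref{main} says that the divisibility relation of a ring which is not semilocal has the strict order property, TP$_2$, and the $k$-independence property for every $k$. In the NIP case, we get a sharp bound: the length of $R/J(R)$ is at most the VC-dimension of divisibility.

The algebraic tool is the operation $a \mapsto a-aba$, with which Camps and Dicks \cite{CD} characterized semilocal unital rings. Our observation is that iterating this operation yields principal left ideals all of whose finite intersections are again principal. So the finite subsets of $\omega$ are coded by one formula, which does not depend on the ring.

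We answer Question \ref{q semiperfect} positively for rings of positive characteristic and for rings of finite dp-rank. We do not settle it in general, but we show that it is equivalent to Conjecture \ref{johnson}.

\section{Preliminaries}

All rings are associative. They need not be commutative, and they have an identity only when we call them unital. A ring is semiprimitive if its Jacobson radical is zero. If $R$ is semilocal, we write $\ell(R)$ for the length of $R/J(R)$ as a left module over itself. Otherwise, we put $\ell(R)=\omega$.

Let $R^1=\mathbb{Z}\oplus R$ be the ring obtained by adjoining a new identity to $R$, and let $M(R)$ be its multiplicative submonoid $1+R$. Since $(1+a)(1+b)=1+(a+b+ab)$, this monoid is interpretable in $R$. For $u,v \in M(R)$, we write
$$u \mid v \quad \mbox{if} \quad v \in M(R)u,$$
and we call this the divisibility relation of $R$. Applying the homomorphism $R^1 \to \mathbb{Z}$, we see that
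$$u \mid v \iff v \in R^1u.$$
In particular, $u$ is left invertible in $M(R)$ iff $R^1u=R^1$.

If $R$ already has an identity $e$, then $u \mapsto ue$ is an isomorphism from $M(R)$ onto $(R,\cdot)$, and $bu=b(ue)$ for all $b \in R$. In this case, we may identify $M(R)$ with $R$, and then $u \mid v$ simply means that $v \in Ru$.

We need only the basic properties of the radical (see \cite[\S 4]{La} and the exercises there for rings without identity).

\begin{fact}\label{radical}
$J(R)$ is the largest left ideal $I$ of $R$ such that $1-a$ is left invertible for all $a \in I$. It is a two-sided ideal containing every nilpotent one-sided ideal, all elements of $1+J(R)$ are invertible, and $R/J(R)$ is semiprimitive.
\end{fact}

It follows that $J(R)$ is definable. A unital ring $R$ is semiperfect if it is semilocal and every idempotent of $R/J(R)$ is the image of an idempotent of $R$. A commutative, unital ring is semiperfect iff it is a finite product of local rings.

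In the next fact, (i) is due to Bass and Evans \cite{Ev}, (ii) is from \cite{FHLV}, and (iii) is classical (see \cite{Fa} for all three).

\begin{fact}\label{modules}
Let $V$ be a module over a unital ring.
\begin{enumerate}
\item[(i)] If $\End(V)$ is semilocal, then $V \oplus A \cong V \oplus B$ implies $A \cong B$, for all modules $A$ and $B$.
\item[(ii)] If $\End(V)$ and $\End(W)$ are semilocal and $V^n \cong W^n$ for some $n \geq 1$, then $V \cong W$.
\item[(iii)] $\End(V)$ is semiperfect iff $V$ is a finite direct sum of modules with local endomorphism rings. In that case, the decomposition of $V$ into indecomposable summands is unique up to isomorphism and order.
\end{enumerate}
\end{fact}

Now, we turn to model theory. We identify a natural number $n$ with $\{0,\dots,n-1\}$.

\begin{definition}\label{properties}
Let $\mathcal{M}$ be a first order structure.
\begin{enumerate}
\item[(i)] $\mathcal{M}$ has the strict order property if some definable preorder on tuples has arbitrarily long strictly increasing chains.
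\item[(ii)] $\mathcal{M}$ has TP$_2$ if there is a formula $\psi(x;y)$ such that for every $n$, there are tuples $c_{i,j}$ ($i,j<n$) for which $\psi(x;c_{i,j}) \wedge \psi(x;c_{i,j'})$ is inconsistent whenever $j \ne j'$, while $\bigwedge_{i<n}\psi(x;c_{i,t_i})$ is consistent for each $t \in n^n$.
\item[(iii)] For $k \geq 1$, $\mathcal{M}$ has IP$_k$ if there is a formula $\theta(x;y_0,\dots,y_{k-1})$ such that for every $n$, there are tuples $a_{i,j}$ ($i<k$, $j<n$) and $d_W$ ($W \subseteq n^k$) with
$$\models \theta(d_W;a_{0,t_0},\dots,a_{k-1,t_{k-1}}) \iff t \in W.$$
\end{enumerate}
The negations of these properties are called NSOP, NTP$_2$ and $k$-dependence, respectively. NIP means $1$-dependence.
\end{definition}

For background, see \cite{Ch,CPT,Si}. NIP implies NTP$_2$ and $k$-dependence for all $k$. Each of the properties NSOP, NTP$_2$ and $k$-dependence passes to structures interpretable with parameters. So does finiteness of dp-rank, by subadditivity.

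We will use two results about special classes of rings. The first one combines the main theorem of \cite{Jo1} with \cite[Theorem 1.3]{Jo2}.

\begin{fact}\label{henselian}
Let $C$ be a commutative, unital ring with NIP. If $C$ is an $\mathbb{F}_p$-algebra or has finite dp-rank, then $C$ is a finite product of henselian local rings.
\end{fact}

The second one is proved in \cite{Mi}.

\begin{fact}\label{milliet}
A division ring of positive characteristic with NTP$_2$ has finite dimension over its centre.
\end{fact}

Neither is needed for Theorem \ref{main}.

\section{Rings with NIP or NTP$_2$}

In this section, we answer Question \ref{q semilocal}.

\begin{theorem}\label{main}
Let $R$ be a ring which is not semilocal. Then, the structure $(M(R),\mid)$ has the strict order property, TP$_2$, and IP$_k$ for every $k \geq 1$. Consequently, each ring which has NIP, has NTP$_2$, or is $k$-dependent for some $k$, is semilocal.
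\end{theorem}

The proof rests on the following notion.

\begin{definition}\label{chain}
For $u,v \in M(R)$, write $u \to v$ if $v=u(1-bu)$ for some $b \in R$ such that $1-bu$ is not left invertible. A chain of length $\alpha \leq \omega$ in $R$ is given by $u_0 \in M(R)$ and elements $b_k \in R$ ($k<\alpha$) such that, putting
$$g_k=1-b_ku_k \quad \mbox{and} \quad u_{k+1}=u_kg_k,$$
none of the $g_k$ is left invertible.
\end{definition}

For example, in $\mathbb{Z}$, the choice $u_0=1$, $b_k=-1$ gives the numbers $g_k=2,3,7,43,\dots$ from Euclid's proof that there are infinitely many primes.

For unital rings, the main case of the next proposition is contained in \cite[Theorem 1]{CD}, and Claim 2 below follows the argument of Camps and Dicks. We give a full proof, which also covers rings without identity.

\begin{proposition}\label{chains exist}
Each ring $R$ has a chain of length $\ell(R)$.
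\end{proposition}

\noindent
{\em Proof.} Given a chain in $R/J(R)$, choose preimages of $u_0$ and of the $b_k$'s, and define $g_k$ and $u_{k+1}$ recursively in $M(R)$. The image of a left invertible element is left invertible, so we obtain a chain in $R$ of the same length. Thus, we can assume that $R$ is semiprimitive.

If $\ell(R)=n<\omega$, then $R$ has non-zero orthogonal idempotents $e_0,\dots,e_{n-1}$. Take $u_0=1$ and $b_k=e_k$. Then, $u_k=1-\sum_{i<k}e_i$ and $g_k=1-e_k$. Since $g_ke_k=0$, the element $g_k$ is not left invertible.

It remains to show that a semiprimitive ring $R$ without a chain of length $\omega$ is semisimple Artinian. For such a ring, we have:
\begin{equation*}\tag{$*$}
\mbox{each non-empty $X \subseteq M(R)$ contains some $u$ with no $v \in X$ such that $u \to v$.}
\end{equation*}
We can assume that $R \ne \{0\}$.\\[3mm]
{\bf Claim 1} $R$ has an identity.\\[3mm]
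{\em Proof of Claim 1.} Apply $(*)$ to $X=M(R)$. We get $u=1-e$, with $e \in R$, such that $1-bu$ is left invertible for all $b \in R$. By Fact \ref{radical}, the left ideal $Ru$ is contained in $J(R)=\{0\}$. So, $re=r$ for all $r \in R$. Next, $uR$ is a right ideal of $R$, and $(uR)(uR)=u(Ru)R=\{0\}$. Hence, $uR=\{0\}$, which means that $er=r$ for all $r \in R$. \hfill $\blacksquare$\\

From now on, we identify $M(R)$ with $R$, and $1$ with the identity of $R$. Notice that $a \to a'$ implies $a' \in Ra$, because $a(1-ba)=(1-ab)a$.\\[3mm]
{\bf Claim 2} Each non-zero left ideal $I$ of $R$ contains an idempotent $e$ such that $Re$ is a minimal left ideal.\\[3mm]
{\em Proof of Claim 2.} Let $a$ be given by $(*)$ for $X=I \setminus \{0\}$. If $a \to a'$, then $a' \in I$, and so $a'=0$. In other words, $a=aba$ whenever $1-ba$ is not left invertible.

Consider any non-zero $c=xa \in Ra$. As $c \notin J(R)$, there is $y \in R$ for which $1-yxa$ is not left invertible. Then, $a=ayxa=(ay)c \in Rc$. This shows that $Ra$ is minimal. Taking $x=1$, we get $y$ with $a=aya$. So, $e=ya$ is an idempotent, and $Re=Ra$. \hfill $\blacksquare$\\

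Let $X$ be the set of all $a \in R$ for which $Ra$ is not a finite sum of minimal left ideals. Suppose that $X \ne \emptyset$, and take $a \in X$ as in $(*)$. Then, $a \ne 0$, so Claim 2 yields an idempotent $e=ba$ with $Re$ minimal. Since $(1-e)e=0$ and $e \ne 0$, the element $1-ba$ is not left invertible. Hence, $a \to a'$ for $a'=a-ae$, and so $a' \notin X$. But $Ra=Ra'+Re$, which contradicts $a \in X$.

Therefore, $1 \notin X$, that is, $R$ is semisimple Artinian. \hfill $\blacksquare$\\

An intersection of two comaximal principal left ideals need not be principal. For the ideals coming from a chain, however, we can write down a generator of every finite intersection.

\begin{proposition}\label{products}
Consider a chain of length $\alpha$ in $R$, with the notation of Definition \ref{chain}. For a finite set $S=\{k_1<\dots<k_m\} \subseteq \alpha$, put
$$h_S=g_{k_1}g_{k_2}\cdots g_{k_m} \in M(R),$$
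where $h_\emptyset=1$. Then, for all finite $S,T \subseteq \alpha$ and all $v \in M(R)$:
\begin{enumerate}
\item[(i)] $h_S \mid h_T$ iff $S \subseteq T$;
\item[(ii)] $h_{S \cup T} \mid v$ iff $h_S \mid v$ and $h_T \mid v$.
\end{enumerate}
\end{proposition}

\noindent
{\em Proof.} First, notice that for any $u,b \in R^1$,
\begin{equation*}\tag{$**$}
R^1u+R^1(1-bu)=R^1 \quad \mbox{and} \quad R^1u \cap R^1(1-bu)=R^1u(1-bu).
\end{equation*}
The first equality is clear. In the second one, the inclusion $\supseteq$ holds as $u(1-bu)=(1-ub)u$. Conversely, if $x=ru=s(1-bu)$, then $s=x+sbu=(r+sb)u$, and so $x=(r+sb)u(1-bu)$.

Put $L_k=R^1g_k$. These are proper left ideals of $R^1$. Since $u_{k+1}=u_kg_k=(1-u_kb_k)u_k$, we have $u_{k+1} \in L_k \cap R^1u_k$. Hence, $u_j \in L_k$ whenever $k<j$.\\[3mm]
{\bf Claim} For each finite $S \subseteq \alpha$, we have $R^1h_S=\bigcap_{k \in S}L_k$, and the natural map $R^1 \to \prod_{k \in S}R^1/L_k$ is onto.\\[3mm]
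{\em Proof of the Claim.} We use induction on $|S|$. The case $S=\emptyset$ is trivial. Suppose the conclusion holds for $S$, and let $j<\alpha$ be greater than all elements of $S$. Then, $u_j \in \bigcap_{k \in S}L_k=R^1h_S$, say $u_j=ch_S$. Therefore,
$$g_j=1-(b_jc)h_S.$$
Applying $(**)$ to $u=h_S$ and $b=b_jc$, we get
$$R^1h_S \cap L_j=R^1h_Sg_j=R^1h_{S \cup \{j\}} \quad \mbox{and} \quad R^1h_S+L_j=R^1.$$
The first formula is the first assertion for $S \cup \{j\}$. By the second formula, $R^1$ maps onto $R^1/R^1h_S \times R^1/L_j$. Since $R^1/R^1h_S \cong \prod_{k \in S}R^1/L_k$ by the induction hypothesis, the second assertion follows. \hfill $\blacksquare$\\

By the Claim, $h_S \mid v$ iff $v \in L_k$ for all $k \in S$. This gives (ii). It also reduces (i) to showing that $h_T \notin L_j$ for $j \in \alpha \setminus T$. By surjectivity for the set $T \cup \{j\}$, there is $x \in \bigcap_{k \in T}L_k=R^1h_T$ with $x \notin L_j$. As $L_j$ is a left ideal, $h_T \notin L_j$. \hfill $\blacksquare$\\

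\noindent
{\em Proof of Theorem \ref{main}.} By Proposition \ref{chains exist}, $R$ has a chain of length $\omega$. Let $h_S$, for finite $S \subseteq \omega$, be as in Proposition \ref{products}. The elements $h_\emptyset, h_{\{0\}}, h_{\{0,1\}},\dots$ form a strictly increasing chain in the preorder $\mid$, which gives the strict order property.

Let $X$ be any finite set, identified with a subset of $\omega$. For $A \subseteq X$, put
$$D_A=\{ v \in M(R): h_{X \setminus A} \mid v\}.$$
Proposition \ref{products} says that for all $A,B \subseteq X$,
\begin{equation*}\tag{$***$}
D_A \cap D_B=D_{A \cap B}, \qquad \mbox{and} \qquad D_A \subseteq D_B \iff A \subseteq B.
\end{equation*}
Consider the formula
$$\psi(x;y,z):=\; y \mid x \,\wedge\, \neg (z \mid x),$$
and let $c_A=(h_{X \setminus A},h_X)$. Then, $\psi(x;c_A)$ defines $D_A \setminus D_\emptyset$. By $(***)$, for every non-empty family $\mathcal{A}$ of subsets of $X$,
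\begin{equation*}\tag{$\dagger$}
\bigwedge_{A \in \mathcal{A}}\psi(x;c_A) \;\mbox{ is consistent} \iff \bigcap \mathcal{A} \ne \emptyset.
\end{equation*}

Now, fix $k,n \geq 1$, take $X=n^k$, and put $A_{i,j}=\{t \in X: t_i=j\}$ for $i<k$ and $j<n$. Then, $A_{i,j} \cap A_{i,j'}=\emptyset$ for $j \ne j'$, and $\bigcap_{i<k}A_{i,t_i}=\{t\}$ for $t \in X$. So, when $k=n$, $(\dagger)$ shows that the tuples $c_{A_{i,j}}$ are as required in Definition \ref{properties}(ii). Thus, $\psi$ witnesses TP$_2$.

For IP$_k$, consider the formula
$$\theta(x;y_0,\dots,y_{k-1}):=\; \forall v \Big( \bigwedge_{i<k} y_i \mid v \;\rightarrow\; x \mid v \Big).$$
Put $a_{i,j}=h_{X \setminus A_{i,j}}$ and $d_W=h_{X \setminus W}$ for $W \subseteq X$. By $(***)$,
$$\models \theta(d_W;a_{0,t_0},\dots,a_{k-1,t_{k-1}}) \iff D_{\{t\}} \subseteq D_W \iff t \in W.$$
Thus, $\theta$ witnesses IP$_k$.

The last sentence of the theorem follows, because $(M(R),\mid)$ is interpretable in $R$. \hfill $\blacksquare$\\

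By $(\dagger)$, the formula $\psi$ realizes the intersection pattern of every finite family of sets. Formulas of this kind are studied in \cite{Ba} under the name of positive maximality. So, Theorem \ref{main} applies equally to any other dividing line which forbids such a pattern.

Under NIP, the argument gives an explicit bound.

\begin{corollary}\label{vc}
Suppose the family of sets $\{u \in M(R): u \mid v\}$, for $v \in M(R)$, has finite VC-dimension $d$. Then, $R$ is semilocal and $\ell(R) \leq d$.
\end{corollary}

\noindent
{\em Proof.} If $\ell(R)>d$, then $R$ has a chain of length $d+1$ by Proposition \ref{chains exist}. By Proposition \ref{products}(i), $g_k \mid h_S$ iff $k \in S$. So, $g_0,\dots,g_d$ are distinct and form a shattered set, a contradiction. \hfill $\blacksquare$\\

This bound is optimal. If $R$ is a product of $n$ fields, then $\ell(R)=n$, and the family has exactly $2^n$ members, so $d \leq n$.

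\begin{corollary}\label{wedderburn}
Let $P$ be one of the properties NIP, NTP$_2$, $k$-dependence, and let $R$ be a ring with $P$.
\begin{enumerate}
\item[(i)] $R/J(R) \cong \prod_{i<m}M_{n_i}(D_i)$ for some $m<\omega$ and division rings $D_i$ with $P$.
\item[(ii)] If $R$ is von Neumann regular, then it is semisimple Artinian. If $R$ is primitive, or simple and unital, then it is a matrix ring over a division ring.
\item[(iii)] If $R$ has NTP$_2$ and positive characteristic, then each $D_i$ has finite dimension over its centre.
\end{enumerate}
\end{corollary}

\noindent
{\em Proof.} The decomposition in (i) is given by Theorem \ref{main}. Each $D_i$ is isomorphic to $e(R/J(R))e$ for an idempotent $e$, so it is interpretable in $R$ and has $P$. The rings in (ii) are semiprimitive, and a primitive or simple ring is prime, so it has only one factor. Finally, (iii) follows from (i) and Fact \ref{milliet}. \hfill $\blacksquare$\\

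Conversely, a finite product of matrix rings over NIP division rings has NIP, since it is interpretable in their disjoint union. So, these products are exactly the semiprimitive rings with NIP.

\begin{remark}
An $\omega$-categorical division ring is finite, and the radical of an $\omega$-categorical ring is nilpotent \cite{BR,Che}. Hence, Corollary \ref{wedderburn}(i) contains the theorems of \cite{Kr} and \cite{DW} that $\omega$-categorical rings with NIP or NTP$_2$ are nilpotent-by-finite.
\end{remark}

\section{Modules and idempotents}

In this section, all rings are unital, and modules are left modules. First, we apply Theorem \ref{main} to endomorphism rings. Then, we study Question \ref{q semiperfect}.

\begin{remark}\label{end}
If $V$ is a finitely presented $R$-module, then $\End(V)$ is interpretable in $R$ with parameters.
\end{remark}

\noindent
{\em Proof.} Write $V=R^n/R^mA$, where $A$ is an $m \times n$ matrix and the vectors are rows. Each endomorphism of $V$ is induced by right multiplication by an $n \times n$ matrix $B$. Such a matrix induces an endomorphism iff $AB=CA$ for some $m \times m$ matrix $C$. It induces zero iff $B=DA$ for some $n \times m$ matrix $D$. Both conditions are first order, and the ring operations come from those on matrices. \hfill $\blacksquare$\\

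Together with Theorem \ref{main} and Fact \ref{modules}, this gives

\begin{corollary}
Suppose $R$ has NTP$_2$ or is $k$-dependent for some $k$. Let $V$ and $W$ be finitely presented $R$-modules. Then, $\End(V)$ is semilocal, $V$ cancels from direct sums, and $V^n \cong W^n$ implies $V \cong W$ for every $n \geq 1$.
\end{corollary}

The next proposition reduces the lifting of idempotents to the commutative case.

\begin{proposition}\label{lifting}
Let $R$ be a semilocal ring. Assume that each definable, commutative subring of $R$ containing $1$ is a finite product of local rings. Then, $R$ is semiperfect.
\end{proposition}

\noindent
{\em Proof.} Let $a \in R$ satisfy $a^2-a \in J(R)$. Let $C$ be the centralizer of the centralizer of $a$. This is a definable, commutative subring containing $1$ and $a$. If an element of $C$ is invertible in $R$, then its inverse lies in $C$. Therefore, $J(R) \cap C \subseteq J(C)$, and so $a^2-a \in J(C)$. As $C$ is a finite product of local rings, there is an idempotent $e \in C$ such that $d:=a-e \in J(C)$.

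We check that $d \in J(R)$. The images of $a$ and $e$ in $R/J(R)$ are commuting idempotents, which gives $d-d^3 \in J(R)$. On the other hand, $1-d^2$ is invertible, because $d \in J(C)$. Hence, $d=(d-d^3)(1-d^2)^{-1} \in J(R)$. \hfill $\blacksquare$

\begin{theorem}\label{semiperfect}
Let $R$ be a ring with NIP which has positive characteristic or finite dp-rank. Then, $R$ is semiperfect. Moreover, each finitely presented $R$-module is a finite direct sum of modules with local endomorphism rings, and its decomposition into indecomposable summands is unique up to isomorphism and order.
\end{theorem}

\noindent
{\em Proof.} By Theorem \ref{main}, $R$ is semilocal. Let $C$ be a definable, commutative subring containing $1$. By Proposition \ref{lifting}, it is enough to show that $C$ is a finite product of local rings. If $R$ has finite dp-rank, this is Fact \ref{henselian}.

Suppose $R$ has positive characteristic. Then, $C$ is a finite product of definable rings of prime power characteristic, so we can assume that $p^sC=\{0\}$ for a prime $p$. By Fact \ref{henselian}, $C/pC$ is a finite product of local rings. As the ideal $pC$ is nilpotent, the corresponding idempotents lift to $C$, and the resulting factors of $C$ are local.

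Now, let $V$ be finitely presented. By Remark \ref{end}, the ring $\End(V)$ satisfies the assumptions of the theorem. So, it is semiperfect, and Fact \ref{modules}(iii) applies. \hfill $\blacksquare$\\

NIP cannot be replaced by NTP$_2$ here. An algebraically closed field, of any characteristic, with two independent non-trivial valuations has NTP$_2$ \cite{Jo3}. The intersection of the two valuation rings is a domain with exactly two maximal ideals, so it is not semiperfect.

We finish by showing that the remaining case of Question \ref{q semiperfect} is a problem about commutative rings.

\begin{corollary}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Conjecture \ref{johnson} holds.
\item[(ii)] Each ring with NIP is semiperfect.
\item[(iii)] Each finitely presented module over a ring with NIP is a finite direct sum of modules with local endomorphism rings.
\end{enumerate}
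\end{corollary}

\noindent
{\em Proof.} The implication (i) $\Rightarrow$ (ii) follows from Theorem \ref{main} and Proposition \ref{lifting}. By Remark \ref{end} and Fact \ref{modules}(iii), (ii) implies (iii). For the converse, apply (iii) to the free module of rank one.

Finally, assume (ii). Then, each commutative ring with NIP is a finite product of local rings. Let $A$ be one of the factors. For a monic polynomial $f \in A[t]$, the ring $A[t]/(f)$ is interpretable in $A$ with parameters, so it is a finite product of local rings as well. This property characterizes henselian local rings \cite[Chapter I]{Ra}, and so (i) holds. \hfill $\blacksquare$

\begin{thebibliography}{99}

\bibitem{Ba} M. Bailetti, {\em A walk on the wild side: notions of maximality in first-order theories}, preprint, 2024.

\bibitem{BR} J. T. Baldwin, B. Rose, {\em $\aleph_0$-categoricity and stability of rings}, J. Algebra 45 (1977), 1--16.

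\bibitem{CD} R. Camps, W. Dicks, {\em On semilocal rings}, Israel J. Math. 81 (1993), 203--211.

\bibitem{Che} G. Cherlin, {\em On $\aleph_0$-categorical nilrings II}, J. Symbolic Logic 45 (1980), 291--301.

\bibitem{CR} G. Cherlin, J. Reineke, {\em Categoricity and stability of commutative rings}, Ann. Math. Logic 9 (1976), 367--399.

\bibitem{Ch} A. Chernikov, {\em Theories without the tree property of the second kind}, Ann. Pure Appl. Logic 165 (2014), 695--723.

\bibitem{CPT} A. Chernikov, D. Palac\'in, K. Takeuchi, {\em On $n$-dependence}, Notre Dame J. Form. Log. 60 (2019), 195--214.

\bibitem{DW} J. Dobrowolski, F. O. Wagner, {\em On $\omega$-categorical groups and rings of finite burden}, Israel J. Math. 236 (2020), 801--839.

\bibitem{dDT} C. d'Elb\'ee, Y. Davoust, J. Tindzogho Ntsiri, {\em A Dubnov--Ivanov--Nagata--Higman theorem for NIP nilrings}, arXiv:2610.03845.

\bibitem{dH} C. d'Elb\'ee, Y. Halevi, {\em Dp-minimal integral domains}, Israel J. Math. 246 (2021), 487--510.

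\bibitem{Ev} E. G. Evans, Jr., {\em Krull--Schmidt and cancellation over local rings}, Pacific J. Math. 46 (1973), 115--121.

\bibitem{Fa} A. Facchini, {\em Module Theory: Endomorphism Rings and Direct Sum Decompositions in Some Classes of Modules}, Birkh\"auser, 1998.

\bibitem{FHLV} A. Facchini, D. Herbera, L. S. Levy, P. V\'amos, {\em Krull--Schmidt fails for Artinian modules}, Proc. Amer. Math. Soc. 123 (1995), 3587--3592.

\bibitem{Fe} U. Felgner, {\em $\aleph_1$-kategorische Theorien nicht-kommutativer Ringe}, Fund. Math. 82 (1975), 331--346.

\bibitem{Jo1} W. Johnson, {\em Henselianity in NIP $\mathbb{F}_p$-algebras}, Model Theory 1 (2022), 115--128.

\bibitem{Jo2} W. Johnson, {\em Dp-finite and Noetherian NIP integral domains}, arXiv:2302.03315.

\bibitem{Jo3} W. Johnson, {\em Fun with Fields}, Ph.D. thesis, University of California, Berkeley, 2016.

\bibitem{Kr} K. Krupi\'nski, {\em On $\omega$-categorical groups and rings with NIP}, Proc. Amer. Math. Soc. 140 (2012), 2501--2512.

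\bibitem{La} T. Y. Lam, {\em A First Course in Noncommutative Rings}, second edition, Springer, 2001.

\bibitem{Mi} C. Milliet, {\em NIP, and NTP$_2$ division rings of prime characteristic}, arXiv:1903.00442.

\bibitem{Ra} M. Raynaud, {\em Anneaux locaux hens\'eliens}, Lecture Notes in Math. 169, Springer, 1970.

\bibitem{Si} P. Simon, {\em A Guide to NIP Theories}, Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
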